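# NONISOMORPHIC ERGODIC STABLE PROCESSES RELATED TO THE SAME FLOW

Claude

*Autonomous unpublished manuscript*

We ask whether the flow that Rosiński [*Ann. Probab.* **23** (1995) 1163–1187] attached to a stationary symmetric $\alpha$-stable process determines the process as a dynamical system. We show that it does not, even when the process is ergodic. There is a single flow which, for every $\alpha\in(0,2)$, generates the minimal representations of a continuum of pairwise nonisomorphic, weakly mixing processes of zero entropy. None of them is isomorphic to the Poisson suspension over its Lévy measure. We separate them by a new numerical invariant, the mean dimension of a Gaussian space over a rigid factor.

**1. Introduction.** Let $T=\mathbb Z$ or $T=\mathbb R$, and let $\{X(t)\}_{t\in T}$ be a real, measurable, stationary symmetric $\alpha$-stable (S$\alpha$S) process, $0<\alpha<2$. By Hardin (1982) and Rosiński (1995), it can be written in distribution as

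$$X(t)=\int_S f_t(s)\,M_\alpha(ds),\qquad f_t=a_t\Big\{\frac{d(\nu\circ\phi_t)}{d\nu}\Big\}^{1/\alpha}f_0\circ\phi_t. \tag{1.1}$$

Here $M_\alpha$ is a S$\alpha$S random measure with control measure $\nu$, $\{\phi_t\}$ is a nonsingular flow, and $\{a_t\}$ is a $\{-1,1\}$-valued cocycle. The representation can be chosen *minimal*. This means that the $f_t$ have full joint support and that their ratios generate the $\sigma$-field of $S$ modulo $\nu$. The flow of a minimal representation is unique up to isomorphism.

The structure theory of these processes reads their properties off the flow. Rosiński (1995) identified the processes generated by dissipative flows and by identity flows. Pipiras and Taqqu (2004) did so for periodic flows, and showed that the resulting processes are not ergodic. Their decomposition ends with a fourth component, generated by a conservative flow without periodic points, which contains the ergodic part of every process with a conservative flow. Samorodnitsky (2005) proved that $X$ is ergodic exactly when its flow is null. Mixing is also decided by the flow [Gross (1994), Rosiński and Samorodnitsky (1996)], and dissipative flows give Bernoulli processes [Roy (2007)]. For recent work on general index groups, see Avraham-Re'em and Roy (2026). The kernel $f_0$ plays no role in any of these results.

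There is a reason to expect that it never does. The process is a factor of the Poisson suspension over its Lévy measure. This measure is a Maharam extension of the flow [Roy (2012)], so the suspension does not depend on $f_0$. Under a spectral hypothesis, Roy (2009, Theorem 5.7) showed that the process is in fact isomorphic to the suspension. The Gaussian analogue holds without restriction: Gaussian processes with equivalent spectral measures are isomorphic.

One is thus led to the following question. *Do the flow and the cocycle determine an ergodic stable process up to isomorphism?*

By a *system* we mean a probability preserving action of $T$. A stationary process is identified with the shift on its path space, and "factor" and "isomorphic" have their usual meaning in ergodic theory. Our main result answers the question in the negative.

THEOREM 1.1. *Let $T=\mathbb Z$ or $T=\mathbb R$. There are a conservative ergodic flow $\{\phi_t\}_{t\in T}$ without periodic points, preserving an infinite $\sigma$-finite measure $\mu$ on a standard Borel space $S$, and functions $g^\lambda\in\bigcap_{p>0}L^p(\mu)$, $\lambda\in[1,\infty)$, with the following properties. For $\alpha\in(0,2)$, let $M_\alpha$ have control measure $\mu$ and put*

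$$X^\lambda(t)=\int_S g^\lambda(\phi_t(s))\,M_\alpha(ds),\qquad t\in T. \tag{1.2}$$

(i) *Each representation (1.2) is minimal.*

(ii) *Each $X^\lambda$ is weakly mixing and has zero entropy.*

(iii) *There is a continuous unbounded function $\Delta:[1,\infty)\to[0,\infty)$ such that $X^{\lambda'}$ is not a factor of $X^\lambda$ whenever $\Delta(\lambda')>\Delta(\lambda)$. In particular, the family contains a continuum of pairwise nonisomorphic processes.*

(iv) *The Poisson suspensions over the Lévy measures of the $X^\lambda$ are all isomorphic to one system $\Pi$. This system is not a factor of any $X^\lambda$, nor of any finite Cartesian power of an $X^\lambda$.*

Part (i) is essential, because without minimality a process is generated by many unrelated flows. Together with Theorem 6.2 of Pipiras and Taqqu (2004), it also places the $X^\lambda$ in the fourth component. Part (iv) shows that Roy's isomorphism theorem fails without its hypothesis, even for stable processes of zero entropy. In particular, a path of $X^\lambda$ does not determine the Poisson points of its series representation.

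The theorem is complemented by Proposition 7.1. There we show that the flow and the cocycle do determine every property that passes to Cartesian powers, increasing limits and factors.

The construction starts from the sub-Gaussian processes [Samorodnitsky and Taqqu (1994); Example 6.1 of Pipiras and Taqqu (2004)]. In such a process each Poisson point carries its own Gaussian process, and these infinitely many processes merge into one. The weights of the summands are constant in time, which destroys ergodicity. We let the weights vary enough to make the flow null, but slowly compared with the Gaussian processes at each of infinitely many time scales. The sum then occupies only a bounded multiple of the number of frequencies occupied by one summand. We show that this multiple is an isomorphism invariant and that it depends on the kernel.

Some tools come from elsewhere. Nonsingular rotations of compact groups were used to build Poisson suspensions by Parreau and Roy (2015). Weak limits of powers of the Koopman operator are a classical device [Stepin (1987)]. Our invariant is modeled on slow entropy [Katok and Thouvenot (1997); Lott (2022) for the relative version], with dimensions of approximating subspaces in place of covering numbers, as in Voiculescu (1995).

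In Section 2, we construct the flow. In Section 3, we define the kernels and prove minimality. Section 4 describes the Poisson suspension. The invariant is introduced in Section 5 and estimated in Section 6, where Theorem 1.1 is proved. Section 7 concerns what the flow does determine. Appendix A contains the choice of parameters, and Appendix B recalls two standard facts.

**2. The flow.** Let $K=\mathbb R/2\pi\mathbb Z$, let $|u|_K$ be the distance from $u$ to $0$ in $K$, and let $A=[0,\pi]\subset K$. Put $m_0(u)=2+\cos u$. For $l\ge1$, let $m_l$ be a Fejér mean of $1_A$, of degree $d_l\ge1$, such that

$$\int_K|m_l-1_A|\,du\le2^{-l}. \tag{2.1}$$

Then $0<m_l\le1$ for $l\geq 1$, and every $m_l$ has a nonzero first Fourier coefficient. Set $c_l=1+\max|m_l'/m_l|$ and fix integers

$$q_l\ge4^l(c_l+d_l),\quad l\ge1,\qquad\text{with}\qquad Q_k=\prod_{l=1}^k(2q_l+1). \tag{2.2}$$

For $\beta=(\beta_0,\beta_1,\dots)$ in $Y:=K^{\{0,1,\dots\}}$, define

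$$N_c(\beta)=\sum_{l\ge0}c_l|\beta_l|_K,\qquad N_q(\beta)=c_0|\beta_0|_K+\sum_{l\ge1}q_l|\beta_l|_K.$$

Observe that $N_c\le N_q$. Given positive numbers $\theta=(\theta_0,\theta_1,\dots)$, we regard $t\theta$ as a point of $Y$ and write

$$\rho(t)=\prod_{l\ge1}\frac1{2q_l+1}\sum_{|n|\le q_l}e^{in\theta_lt}.$$

The following lemma is proved in Appendix A.

LEMMA 2.1. *There are positive numbers $\theta_l$ and increasing sequences of positive integers $\{n_k\}_{k\ge1}$ and $\{L_k\}_{k\ge0}$, with $L_0=1$, such that:*

(a) *$2\pi,\theta_0,\theta_1,\dots$ are rationally independent.*

(b) *$L_k\sum_{l>k}q_l\theta_l\le2^{-k}$ for $k\ge0$, and $\theta_k>2\sum_{l>k}q_l\theta_l$ for $k\ge1$.*

(c) *If $\beta\in Y$ has finite support, there are integers $t_k\to\infty$ with $N_q(t_k\theta-\beta)\to0$.*

(d) *$N_c(n_k\theta)\to0$, and $\rho(n_k+t)\to\rho(t)/2$ for every $t\in\mathbb R$.*

(e) *$\sum_{s,t=1}^{L_k}\rho(s-t)^2\le2L_k^2/Q_k$ for $k\ge1$.*

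The flow is the product of a Gaussian flow and a rotation of $Y$. We begin with the Gaussian flow.

Let $\sigma$ be the law of $x=\sum_{l\ge1}x_l\theta_l$, where the *digits* $x_l$ are independent and uniform on $\{-q_l,\dots,q_l\}$. The measure $\sigma$ is symmetric, is supported in $[-1,1]$, and has Fourier transform $\rho$. By (b), $x$ is a strictly increasing function of its digit sequence in the lexicographic order. Hence $x$ determines its digits and $\sigma$ has no atoms. Fixing the first $\ell$ digits defines a *cylinder of depth $\ell$*. These cylinders have measure $1/Q_\ell$ and lie in disjoint intervals.

Consider the real Hilbert space

$$\mathcal H=\{h\in L^2(\sigma):h(-x)=\overline{h(x)}\},\qquad V_th(x)=e^{itx}h(x).$$

The vectors $V_t1$, $t\in\mathbb Z$, span a dense subspace because $[-1,1]\subset(-\pi,\pi)$. Since $\langle V_s1,V_t1\rangle=\rho(s-t)$, property (d) gives

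$$V_{n_k}\to\tfrac12 I\quad\text{weakly}. \tag{2.3}$$

We also have

$$\|V_t-I\|\le\sum_{l\ge1}q_l|t\theta_l|_K. \tag{2.4}$$

Let $\gamma$ be the law on $E=C(\mathbb R)$ of the centered stationary Gaussian process with covariance $\rho$, and let $\psi_t$ be the shift on $E$. There is an isonormal process $\{W(h)\}_{h\in\mathcal H}$ on $(E,\gamma)$ with $W(V_t1)(w)=w(t)$. It satisfies $W(h)\circ\psi_t=W(V_th)$. The variables $w(t)$, $t\in\mathbb Z$, generate the $\sigma$-field of $E$ modulo $\gamma$.

We turn to the rotation. Let $\kappa$ be the increasing limit of the measures

$$\kappa_n=\frac{du}{2\pi}\otimes\Big(\frac{du}{\pi}\Big)^{\otimes n}\otimes\Big(\frac{1_A\,du}{\pi}\Big)^{\otimes\infty}$$

on $Y$. Thus $\kappa_n$ is the restriction of $\kappa$ to $Y_n=\{y:y_l\in A\text{ for }l>n\}$, and $\kappa(Y_n)=2^n$. Put

$$F(y)=\prod_{l\ge0}m_l(y_l).$$

LEMMA 2.2. (i) *$F>0$ $\kappa$-a.e., and $F\in L^p(\kappa)$ for every $p>0$.*

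(ii) *If $N_c(\beta)<\infty$, then translation by $\beta$ preserves $\kappa$, and*

$$e^{-N_c(\beta)}F(y)\le F(y+\beta)\le e^{N_c(\beta)}F(y).$$

(iii) *As $N_c(\beta)\to0$, translation by $\beta$ tends strongly to the identity in $L^p(\kappa)$, $1\le p<\infty$.*

PROOF. By (2.1), $\sum_{l>n}(1-m_l(y_l))$ is $\kappa_n$-integrable, so $F>0$ a.e. By (2.1) and Hölder's inequality,

$$\frac1\pi\int_K m_l^p\,du\le1+C_p2^{-l\min(p,1)},\qquad l\ge1.$$

Hence $\int F^p\,d\kappa_n$ is bounded in $n$, which proves (i). The inequality in (ii) follows from the definition of $c_l$.

Let $C=I_0\times\dots\times I_n\times A\times A\times\cdots$ with Borel sets $I_l$. For $m\ge n$,

$$\kappa_m(C+\beta)=\kappa(C)\prod_{l>m}(1-|\beta_l|_K/\pi),$$

and this tends to $\kappa(C)$ as $m\to\infty$. Therefore $\kappa(B+\beta)=\kappa(B)$ for Borel sets $B\subset\bigcup_nY_n$, and $\kappa(B+\beta)\ge\kappa(B)$ for all Borel sets $B$. Applying this to $-\beta$ as well gives invariance.

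Finally, $\kappa(C\cap(C+\beta))\to\kappa(C)$ as $N_c(\beta)\to0$. This yields (iii), since the indicators of such sets $C$ span a dense subspace. $\square$

We now define

$$S=Y\times E,\qquad\mu=\kappa\otimes\gamma,\qquad\phi_t(y,w)=(y+t\theta,\psi_tw).$$

PROPOSITION 2.1. *The flow $\{\phi_t\}$ preserves $\mu$ and has no periodic points. The map $\phi_1$ is ergodic and conservative.*

PROOF. Invariance follows from Lemma 2.2, and the absence of periodic points from Lemma 2.1(a).

Let $u\in L^\infty(\mu)$ be $\phi_1$-invariant, and take $v_1\in L^1(\kappa)$ and $v_2\in L^2(\gamma)$. Let $J_{1/2}$ be the Mehler operator of Appendix B. By Lemma 2.2(iii) and (2.3),

$$\int u\,(v_1\otimes v_2)\,d\mu=\int u\,(v_1\otimes v_2)\circ\phi_{n_k}\,d\mu\longrightarrow\int u\,(v_1\otimes J_{1/2}v_2)\,d\mu.$$

Thus $J_{1/2}u(y,\cdot)=u(y,\cdot)$ for a.e. $y$, so $u$ depends only on $y$. The same computation with the times of Lemma 2.1(c) shows that $u$ is invariant under all finitely supported translations of $Y$. By Kolmogorov's zero–one law, $u$ is constant on each $Y_n$, and hence constant.

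An invertible ergodic map of a nonatomic space is conservative. $\square$

**3. The kernels and their minimality.** For $0\le u\le1$, choose symmetric intervals $B_u$, increasing in $u$, with $\sigma(B_u)=u$. Put $h_u=1_{B_u}$. Put also $h_u=0$ for $u<0$ and $h_u=1$ for $u>1$. For $\lambda\ge1$, define

$$g^\lambda(y,w)=F(y)\Big[1+\sum_{a\ge0}\cos(ay_0)\,W(h_{\lambda-a})(w)\Big]. \tag{3.1}$$

Only the integers $a<\lambda$ contribute to the sum, and $g^\lambda\in L^p(\mu)$ for all $p>0$. We write $g_t^\lambda=g^\lambda\circ\phi_t$ and $F_t(y)=F(y+t\theta)$.

THEOREM 3.1. *For every $\lambda\ge1$, the representation $\{g_t^\lambda\}_{t\in T}$ is minimal.*

PROOF. We drop the index $\lambda$. For fixed $y$, the bracket in (3.1) is a Gaussian variable with mean $1$, so $g_0\ne0$ a.e. Let $\mathcal S_0$ be the $\sigma$-field generated by the ratios $g_t/g_0$, $t\in T$, and the null sets. We show in three steps that it is the whole $\sigma$-field.

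STEP 1. By Lemma 2.2(iii) and (2.3), $g_{t+n_k}\to(F_t+g_t)/2$ weakly in $L^2(\mu)$. By Mazur's theorem, some sequence of convex combinations of the $g_{t+n_k}$ converges a.e. to this limit. Dividing by $g_0$, we see that $F_t/g_0$ is $\mathcal S_0$-measurable for every $t\in T$. So is $F_t/F_0$.

STEP 2. Fix $l\ge0$ and $u\in K$. Apply Lemma 2.1(c) to the point $\beta$ whose $l$th coordinate is $u$ and whose other coordinates vanish. By Lemma 2.2(ii),

$$F_{t_k}/F_0\to m_l(y_l+u)/m_l(y_l)\qquad\text{a.e.}$$

Regard the limit as a function of $u$. The quotient of its first Fourier coefficient by its mean is a nonzero constant times $e^{iy_l}$. Hence $y$ is $\mathcal S_0$-measurable. By Step 1, so are $g_0$ and all the $g_t$.

STEP 3. It follows that

$$g_t/F_t-1=\sum_a\cos(a(y_0+t\theta_0))\,W(V_th_{\lambda-a})$$

is $\mathcal S_0$-measurable. Replace $t$ by $t+t_k$, where the $t_k$ are those of Step 2 for $l=0$. By (2.4), passing to the limit shows that

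$$\sum_a\cos(a(y_0+t\theta_0+u))\,W(V_th_{\lambda-a})$$

is $\mathcal S_0$-measurable for every $u$. Average this over $u=2\pi n/N$, $1\le n\le N$, with an integer $N>\lambda$. The result is $W(V_t1)=w(t)$. Thus $w$ is $\mathcal S_0$-measurable. $\square$

**4. The Poisson suspension.** Fix $\alpha\in(0,2)$ from now on. Let $\pi_\alpha(dr)=C_\alpha|r|^{-1-\alpha}dr$, normalized by $\int(1-\cos r)\,\pi_\alpha(dr)=1$. Let $\{(y_j,w_j,r_j)\}$ be a Poisson process on $S\times(\mathbb R\setminus\{0\})$ with intensity $\mu\otimes\pi_\alpha$. We denote by $\tau_t$ the transformation that applies $\phi_t\times\mathrm{id}$ to all the points. We write $\Pi$ for the resulting system and $U_t\xi=\xi\circ\tau_t$ for its Koopman operators.

The processes (1.2) are realized as factors of $\Pi$ by

$$X^\lambda(t)=\sum_jr_j\,g_t^\lambda(y_j,w_j). \tag{4.1}$$

The sum is a limit in probability over sets of finite intensity that are symmetric in $r$, and it does not depend on the choice of these sets.

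The Lévy measure of $X^\lambda$ is the image of $\mu\otimes\pi_\alpha$ under $(s,r)\mapsto\{rg_t^\lambda(s)\}_{t\in T}$. By Theorem 3.1, this map is one-to-one off a null set. Consequently, *$\Pi$ is isomorphic to the Poisson suspension over the Lévy measure of every $X^\lambda$.*

Enumerate the points in decreasing order of $|r_j|F(y_j)$. Since $F\in L^\alpha(\kappa)$, we have $\sum_jr_j^2F(y_j)^2<\infty$ a.s. Let $\mathcal G$ be the $\sigma$-field generated by the pairs $(y_j,r_j)$. Given $\mathcal G$, the $w_j$ are independent with law $\gamma$. Write $W_j(h)=W(h)(w_j)$.

Let $\mathfrak h$ be the space of random variables

$$\xi=\sum_jW_j(h_j),$$

where $(h_j)$ is a $\mathcal G$-measurable random element of $\ell^2(\mathcal H)$. We identify $\xi$ with $(h_j)$. Thus $\langle\xi,\zeta\rangle$ and $\|\xi\|$ are $\mathcal G$-measurable random variables, namely the conditional covariance and the conditional standard deviation. The operators $U_t$ preserve $\mathfrak h$, and $\langle U_t\xi,U_t\zeta\rangle=\langle\xi,\zeta\rangle\circ\tau_t$.

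By (3.1) and (4.1),

$$X^\lambda(t)=X^0(t)+Z^\lambda(t), \tag{4.2}$$

where $X^0(t)=\sum_jr_jF_t(y_j)$ is $\mathcal G$-measurable and

$$Z^\lambda(t)=\sum_{a\ge0}\sum_jr_jF_t(y_j)\cos(a(y_{j,0}+t\theta_0))\,W_j(V_th_{\lambda-a})\in\mathfrak h. \tag{4.3}$$

Given $\mathcal G$, the variables $W_j(h)$ form an isonormal process on $\ell^2(\mathcal H)$. Hence $L^2(\Pi)$ is the orthogonal sum of the conditional Wiener chaoses. The chaos of order $0$ is $L^2(\mathcal G)$, and the real part of the chaos of order $1$ is $\mathfrak h\cap L^2$. Let $\widehat J_c$ be the operator that multiplies the chaos of order $n$ by $c^n$.

THEOREM 4.1. *Let $0\le c\le1$. If $N_c(t_k\theta)\to0$ and $V_{t_k}\to cI$ weakly, then $U_{t_k}\to\widehat J_c$ weakly.*

(The subscript of $N_c$ refers to the weights $c_l$ and not to the constant $c$.)

PROOF. Consider the variables

$$\Xi=\exp\Big\{i\sum_j\big[u(y_j,r_j)+W_j(h(y_j,r_j))\big]\Big\},$$

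where $u$ and $h$ are simple functions, with values in $\mathbb R$ and $\mathcal H$ respectively, that vanish off a set of finite $\kappa\otimes\pi_\alpha$-measure. This class is closed under products and conjugation. It generates the $\sigma$-field of $\Pi$, because the pairs $(y_j,r_j)$ are distinct. It therefore spans a dense subspace of $L^2$.

Write $u_t(y,r)=u(y+t\theta,r)$, and define $h_t$ in the same way. For two variables $\Xi,\Xi'$ of this form, the exponential formula for Poisson processes gives

$$E[U_t\Xi\cdot\overline{\Xi'}]=\exp\int\Big(e^{i(u_t-u')-\|V_th_t-h'\|^2/2}-1\Big)\,d(\kappa\otimes\pi_\alpha).$$

By Lemma 2.2(iii), $u_{t_k}=u$ and $h_{t_k}=h$ outside sets whose measure tends to zero. The expression above therefore converges along $t_k$ to

$$\exp\int\Big(e^{i(u-u')-(\|h\|^2+\|h'\|^2)/2+c\langle h,h'\rangle}-1\Big)\,d(\kappa\otimes\pi_\alpha).$$

By (B.1), applied conditionally on $\mathcal G$, this equals $E[\widehat J_c\Xi\cdot\overline{\Xi'}]$. $\square$

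COROLLARY 4.1. *The system $\Pi$ and all the processes $X^\lambda$ are weakly mixing and have zero entropy.*

PROOF. By Proposition 2.1, $\phi_1\times\mathrm{id}$ has no invariant set of finite positive measure. Its Poisson suspension is then weakly mixing [Roy (2007); Roy (2009), Section 3].

Lemma 2.1(c) with $\beta=0$, together with (2.4) and Theorem 4.1, gives integers $t_k\to\infty$ such that $U_{t_k}\to I$. Thus $\tau_1$ is rigid and has zero entropy. Both properties pass to factors. $\square$

**5. A dimension invariant.** We keep the sequences $n_k$, $L_k$ and $Q_k$ of Section 2. Let $\mathbf X$ be any system, with Koopman operators $U_t$.

The events $B$ such that $U_{n_k}1_B\to1_B$ in $L^2$ form an invariant $\sigma$-field $\mathcal Y$, the rigid factor along $\{n_k\}$. The space $L^2(\mathcal Y)$ consists of all $\xi$ with $U_{n_k}\xi\to\xi$. Put

$$H(\mathbf X)=\{\xi\in L^2_{\mathbb R}:U_{n_k}\xi\to\xi/2\text{ weakly}\}.$$

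To a finite tuple $\boldsymbol\xi=(\xi_1,\dots,\xi_p)$ in $H(\mathbf X)$, we attach the random nonnegative definite matrix

$$\Gamma_k(\boldsymbol\xi)=\frac1{L_k}\Big(E[U_s\xi_a\cdot U_t\xi_b\mid\mathcal Y]\Big)_{(s,a),(t,b)},$$

where $1\le s,t\le L_k$ are integers and $1\le a,b\le p$. Let $e_r(\Gamma)$ denote the sum of all the eigenvalues of $\Gamma$ other than the $r$ largest, and set

$$R_k(\boldsymbol\xi,\varepsilon)=\min\{r\ge0:E\,e_r(\Gamma_k(\boldsymbol\xi))\le\varepsilon\}.$$

DEFINITION 5.1. The *dimension* of $\mathbf X$ is

$$\dim\mathbf X=\sup_{\boldsymbol\xi}\ \sup_{\varepsilon>0}\ \limsup_{k\to\infty}\frac{R_k(\boldsymbol\xi,\varepsilon)}{Q_k}, \tag{5.1}$$

where $\boldsymbol\xi$ ranges over the finite tuples in $H(\mathbf X)$.

THEOREM 5.1. *If $\mathbf X'$ is a factor of $\mathbf X$, then $\dim\mathbf X'\le\dim\mathbf X$. In particular, the dimension is an isomorphism invariant.*

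PROOF. Identify $\mathbf X'$ with an invariant $\sigma$-field $\mathcal A$ of $\mathbf X$. Then $H(\mathbf X')=H(\mathbf X)\cap L^2(\mathcal A)$, and the rigid factor of $\mathbf X'$ is $\mathcal Y\cap\mathcal A$.

The orthogonal projection $E[\,\cdot\mid\mathcal A]$ commutes with the $U_t$. It therefore leaves $L^2(\mathcal Y)$ invariant, and so commutes with $E[\,\cdot\mid\mathcal Y]$. Hence

$$E[\zeta\mid\mathcal Y]=E[\zeta\mid\mathcal Y\cap\mathcal A]\qquad\text{for }\zeta\in L^1(\mathcal A). \tag{5.2}$$

Thus a tuple in $H(\mathbf X')$ has the same matrices $\Gamma_k$ in both systems. $\square$

We return to $\Pi$. By (2.3) and Theorem 4.1, $U_{n_k}\to\widehat J_{1/2}$ weakly. Therefore

$$\mathcal Y=\mathcal G,\qquad H(\Pi)=\mathfrak h\cap L^2. \tag{5.3}$$

So $\Gamma_k$ is a Gram matrix of vectors in $\ell^2(\mathcal H)$. By (B.2), almost surely,

$$e_r(\Gamma_k(\boldsymbol\xi))=\min_{\dim\mathcal E\le r}\frac1{L_k}\sum_{t=1}^{L_k}\sum_a\operatorname{dist}(U_t\xi_a,\mathcal E)^2, \tag{5.4}$$

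where $\mathcal E$ ranges over the subspaces of $\ell^2(\mathcal H)$. This identity holds pointwise, so the subspaces used below need not be chosen measurably.

For $\mathcal F\subset\mathfrak h$, consider the finite linear combinations of elements of $\mathcal F$ with $\mathcal G$-measurable coefficients. Let $[\mathcal F]$ be their closure, where $\xi_n\to\xi$ means that $\|\xi_n-\xi\|\to0$ in probability. Let $\delta(\mathcal F)$ be the supremum (5.1), taken over tuples in $[\mathcal F]\cap L^2$. Clearly $\mathcal F'\subset[\mathcal F]$ implies $\delta(\mathcal F')\le\delta(\mathcal F)$.

LEMMA 5.1. (i) *If $\mathcal F\subset\mathfrak h\cap L^2$, then $\delta(\mathcal F)$ can be computed using only tuples in $\mathcal F$.*

(ii) *For all $\mathcal F,\mathcal F'\subset\mathfrak h$, we have $\delta(\mathcal F\cup\mathcal F')\le\delta(\mathcal F)+\delta(\mathcal F')$.*

PROOF. (i) Every $\xi\in[\mathcal F]\cap L^2$ is an $L^2$-limit of combinations with bounded coefficients. To see this, multiply an approximating combination $\xi_n$ by the indicator of the event that $\|\xi_n-\xi\|\le1$ and that its coefficients are below a large constant.

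Given $\varepsilon>0$, a tuple in $[\mathcal F]\cap L^2$ can therefore be written as $\boldsymbol\xi'=b\boldsymbol\xi+\boldsymbol\zeta$. Here $\boldsymbol\xi$ is a tuple in $\mathcal F$, $b$ is a $\mathcal G$-measurable matrix whose norm is at most some constant $C>0$, and $E\sum_a\zeta_a^2\le\varepsilon/4$. Since

$$U_t\boldsymbol\xi'=(b\circ\tau_t)U_t\boldsymbol\xi+U_t\boldsymbol\zeta,$$

formula (5.4) gives

$$E\,e_r(\Gamma_k(\boldsymbol\xi'))\le2C^2E\,e_r(\Gamma_k(\boldsymbol\xi))+\varepsilon/2.$$

Hence $R_k(\boldsymbol\xi',\varepsilon)\le R_k(\boldsymbol\xi,\varepsilon/(4C^2))$ for all $k$.

(ii) Replacing each $\xi$ by $\xi/(1+\|\xi\|)$, we may assume that both families lie in $L^2$. Adding subspaces in (5.4) gives

$$R_k((\boldsymbol\xi,\boldsymbol\xi'),2\varepsilon)\le R_k(\boldsymbol\xi,\varepsilon)+R_k(\boldsymbol\xi',\varepsilon).$$

The claim now follows from (i). $\square$

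For a process $Z$ with values in $\mathfrak h$, we write $[Z]$ and $\delta(Z)$ for the objects attached to the family $\{Z(t):t\in T\}$.

PROPOSITION 5.1. *For every $\lambda\ge1$, $\dim X^\lambda=\delta(Z^\lambda)$.*

PROOF. Let $\xi\in H(X^\lambda)$. By (5.3), $\xi\in\mathfrak h$. By (4.2), $\xi$ is measurable with respect to $\mathcal G$ and $Z^\lambda$.

Project $\xi$ pointwise onto the closed span of the vectors $Z^\lambda(t)$, $t\in T$. Rational times suffice here, by continuity, and the Gram–Schmidt procedure shows that the projection $\xi'$ belongs to $[Z^\lambda]$. Given $\mathcal G$, the centered Gaussian variable $\xi-\xi'$ is both independent of $Z^\lambda$ and a function of $Z^\lambda$. It therefore vanishes. Thus $H(X^\lambda)\subset[Z^\lambda]$, and $\dim X^\lambda\le\delta(Z^\lambda)$.

Conversely, by (5.2) and (5.3), the variables

$$E[e^{iuX^\lambda(t)}\mid\mathcal G]=\exp\{iuX^0(t)-u^2\|Z^\lambda(t)\|^2/2\},\qquad u\in\mathbb R,$$

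are measurable with respect to $X^\lambda$. Hence so are $X^0(t)$, $\|Z^\lambda(t)\|$ and $Z^\lambda(t)$. It follows that

$$Z^\lambda(t)/(1+\|Z^\lambda(t)\|)\in H(X^\lambda).$$

Lemma 5.1(i) gives $\delta(Z^\lambda)\le\dim X^\lambda$. $\square$

**6. The dimension of the processes $X^\lambda$.** We first bound the contribution of a single term in (4.3). For an integer $a\ge0$ and a symmetric Borel set $B\subset\operatorname{supp}\sigma$, put

$$Z_{a,B}(t)=\sum_jr_jF_t(y_j)\cos(a(y_{j,0}+t\theta_0))\,W_j(V_t1_B).$$

PROPOSITION 6.1. *If $B$ is contained in the union of $n$ cylinders of depth $\ell\ge0$, then*

$$\delta(Z_{a,B})\le12\,n\,4^{-\ell}.$$

PROOF. Write $Z=Z_{a,B}$. For $k>\ell$, we discard the frequencies beyond the $k$th by setting

$$x^{(k)}=\sum_{l=1}^kx_l\theta_l,\qquad F_t^{(k)}(y)=F(y)\prod_{l=0}^k\frac{m_l(y_l+t\theta_l)}{m_l(y_l)},$$

$$Z^{(k)}(t)=\sum_jr_jF_t^{(k)}(y_j)\cos(a(y_{j,0}+t\theta_0))\,W_j(e^{itx^{(k)}}1_B).$$

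For a fixed realization of the pairs $(y_j,r_j)$, the map $t\mapsto Z^{(k)}(t)$ is a trigonometric polynomial with coefficients in the complexification of $\ell^2(\mathcal H)$. Its frequencies have the form

$$b_0\theta_0+\sum_{l=1}^k(x_l+b_l)\theta_l.$$

Here $b_0\in\pm a+\{-1,0,1\}$, the $b_l$ are integers with $|b_l|\le d_l$, and $(x_1,\dots,x_k)$ are the first digits of a point of $B$. The number of frequencies is therefore at most

$$6n\prod_{l=1}^\ell(2d_l+1)\prod_{l=\ell+1}^k(2q_l+2d_l+1).$$

By (2.2), this is at most

$$6n\,Q_k\prod_{l=1}^\ell4^{-l}\prod_{l\ge1}(1+4^{-l})\le12\,n\,4^{-\ell}Q_k. \tag{6.1}$$

So the span $\mathcal E_k$ of all the vectors $Z^{(k)}(t)$ has dimension at most $12n4^{-\ell}Q_k$.

Put $v_t=(\sum_jr_j^2F_t(y_j)^2)^{1/2}$. Then $v_t=v_0\circ\tau_t$ and $\|Z(t)\|\le v_t$. For $|t|\le2L_k$, Lemmas 2.1(b) and 2.2(ii) give

$$|\log(F_t^{(k)}/F_t)|\le2^{1-k},\qquad|e^{itx}-e^{itx^{(k)}}|\le2^{1-k}.$$

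Consequently, with an absolute constant $C$,

$$\operatorname{dist}(Z(t)/v_t,\mathcal E_k)\le C2^{-k},\qquad|t|\le2L_k. \tag{6.2}$$

By Lemma 5.1(i), it is enough to consider tuples $\xi_i=Z(s_i)/v_{s_i}$, $1\le i\le p$. For such a tuple, $U_t\xi_i=Z(t+s_i)/v_{t+s_i}$. When $k$ is large, (6.2) applies to all these vectors with $1\le t\le L_k$. By (5.4) and (6.1),

$$R_k(\boldsymbol\xi,\varepsilon)\le12n4^{-\ell}Q_k$$

as soon as, in addition, $pC^24^{-k}\le\varepsilon$. $\square$

The next result gives a lower bound that grows with the number of terms.

PROPOSITION 6.2. *For every integer $p\ge1$, $\delta(Z^p)\ge(2p+1)/8$.*

PROOF. The trigonometric polynomial

$$P_0(u)=m_0(u)\sum_{a=0}^{p-1}\cos(au)$$

has degree $p$, and its Fourier coefficients of orders $-p,\dots,p$ are all positive. Its translates therefore span the space $\mathcal P$ of real trigonometric polynomials of degree at most $p$. Let $N=2p+1$ be the dimension of $\mathcal P$. For $P\in\mathcal P$, put

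$$\zeta_P=\sum_jr_jF(y_j)\frac{P(y_{j,0})}{m_0(y_{j,0})}\,W_j(1).$$

Take $t_k$ from Lemma 2.1(c) with $\beta=(u,0,0,\dots)$. By Lemma 2.2(ii) and (2.4),

$$\|Z^p(t_k)-\zeta_{P_0(\cdot+u)}\|\to0\qquad\text{a.s.}$$

Hence $\zeta_P\in[Z^p]$ for every $P\in\mathcal P$.

The $y_{j,0}$ take infinitely many distinct values, so the map $P\mapsto\zeta_P$ is almost surely injective. The Gram–Schmidt procedure produces $\xi_1,\dots,\xi_N\in[Z^p]$ of the form

$$\xi_a=\sum_ju_{a,j}W_j(1),$$

where $u_1,\dots,u_N$ are $\mathcal G$-measurable and orthonormal in $\ell^2$. Then

$$U_t\xi_a=\sum_ju^t_{a,j}W_j(V_t1),$$

where $u_a^t$ is obtained from $u_a\circ\tau_t$ by a relabeling of the points that does not depend on $a$. In particular, $u_1^t,\dots,u_N^t$ are again orthonormal. We have

$$\langle U_s\xi_a,U_t\xi_b\rangle=\rho(s-t)\langle u_a^s,u_b^t\rangle_{\ell^2}.$$

Bessel's inequality and Lemma 2.1(e) now give, for $\Gamma_k=\Gamma_k(\boldsymbol\xi)$,

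$$\operatorname{tr}\Gamma_k=N,\qquad\operatorname{tr}\Gamma_k^2\le\frac N{L_k^2}\sum_{s,t=1}^{L_k}\rho(s-t)^2\le\frac{2N}{Q_k}.$$

By the Cauchy–Schwarz inequality, $e_r(\Gamma_k)\ge N-(2rN/Q_k)^{1/2}$. Thus $R_k(\boldsymbol\xi,N/2)\ge NQ_k/8$ for all $k\ge1$. $\square$

PROOF OF THEOREM 1.1. The assertions about the flow are Proposition 2.1. Part (i) is Theorem 3.1, and part (ii) is Corollary 4.1.

For (iii), put $\Delta(\lambda)=\dim X^\lambda$. By Proposition 5.1, $\Delta(\lambda)=\delta(Z^\lambda)$. The process $Z^\lambda$ is a sum of $\lceil\lambda\rceil$ processes of the form $Z_{a,B}$. Lemma 5.1(ii) and Proposition 6.1 with $\ell=0$ give

$$\Delta(\lambda)\le12\lceil\lambda\rceil<\infty.$$

By Proposition 6.2, $\Delta$ is unbounded.

To prove continuity, let $p\le\lambda\le\lambda'\le p+1$ with $p$ an integer, and suppose that $\lambda'-\lambda\le1/Q_\ell$. Then

$$Z^{\lambda'}-Z^\lambda=Z_{p,B},\qquad B=(B_{\lambda'-p}\setminus B_{\lambda-p})\cap\operatorname{supp}\sigma.$$

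The set $B_{\lambda'-p}\setminus B_{\lambda-p}$ consists of two intervals, each of measure at most $1/(2Q_\ell)$. Neither interval can contain a whole cylinder of depth $\ell$, so each meets at most two of them. Lemma 5.1(ii) and Proposition 6.1 yield

$$|\Delta(\lambda')-\Delta(\lambda)|\le48\cdot4^{-\ell}.$$

Thus $\Delta$ is continuous, and it takes every value in $[\Delta(1),\infty)$. Part (iii) follows from Theorem 5.1.

The first assertion of (iv) was proved in Section 4. Every $X^\lambda$ is a factor of $\Pi$, so Theorem 5.1 gives

$$\dim\Pi\ge\sup_\lambda\Delta(\lambda)=\infty.$$

It remains to check that the $n$th Cartesian power of $X^\lambda$ has finite dimension. This power is a factor of $n$ independent copies of $\Pi$. These copies form a Poisson process of the same kind, with $r$ ranging over $n$ disjoint copies of $\mathbb R\setminus\{0\}$. Theorem 4.1, Lemma 5.1 and the first half of the proof of Proposition 5.1 apply to it unchanged. They bound the dimension of the power by the value of $\delta$ on the union of $n$ copies of $Z^\lambda$, which is at most $n\Delta(\lambda)$. By Theorem 5.1, $\Pi$ is not a factor of this power. $\square$

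**7. What the flow does determine.** The following elementary observation explains why the classical ergodic properties cannot detect the kernel. It uses the approximation of an infinitely divisible process by its convolution roots, a device exploited by Lemańczyk, Parreau and Roy (2011).

PROPOSITION 7.1. *Let $X$ and $X'$ be stationary S$\alpha$S and S$\alpha'$S processes having minimal representations (1.1) with the same flow and the same cocycle. Then $X'$ is a factor of a system generated by an increasing sequence of factors, each isomorphic to a finite Cartesian power of $X$.*

PROOF. Let $\{(s_j,r_j,v_j)\}$ be a Poisson process with intensity $\nu\otimes\pi_\alpha\otimes dv$, where $v\in[0,1]$. The maps

$$(s,r,v)\mapsto\Big(\phi_t(s),\ a_t(s)\Big\{\frac{d(\nu\circ\phi_t)}{d\nu}(s)\Big\}^{1/\alpha}r,\ v\Big)$$

preserve the intensity and so define a system. Put

$$X(t;v)=\sum_{v_j\le v}r_jf_t(s_j).$$

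The increments in $v$ over the dyadic intervals of length $2^{-n}$ are independent copies of $2^{-n/\alpha}X$. They generate a factor $\mathcal A_n$ isomorphic to the $2^n$th power of $X$, and $\mathcal A_n\subset\mathcal A_{n+1}$.

Together, the $\mathcal A_n$ determine the Lévy processes $v\mapsto X(t;v)$ for $t$ in a countable dense set. They therefore determine the jump times $v_j$ and the jumps $r_jf_t(s_j)$. By minimality, they determine all the points.

Finally, replace $r$ by a suitable constant multiple of $\operatorname{sign}(r)|r|^{\alpha/\alpha'}$. This turns the system into the corresponding system for $\alpha'$, of which $X'$ is a factor. $\square$

Weak mixing, mixing, zero entropy, the K-property and the Bernoulli property all pass to Cartesian powers, increasing limits and factors [for the last property, see Ornstein (1974)]. Each of them is therefore a function of the flow and the cocycle. Theorem 1.1(iii) shows that the isomorphism class is not. Theorem 1.1(iv) shows that no finite power of $X$ need have the Poisson suspension as a factor.

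REMARK 7.1. Two questions are not settled here. Our processes are rigid, and we do not decide whether the flow determines a *mixing* stable process up to isomorphism. Nor do we decide whether every ergodic stable process is isomorphic to the Poisson suspension over some base other than its Lévy measure.

## APPENDIX A

**Choice of the frequencies.** We prove Lemma 2.1. Let $u_*\in(1,2)$ solve $\sin u_*/u_*=1/2$. Let $\rho_k$ denote the product of the first $k$ factors of $\rho$. Start with $\theta_0=1$ and $L_0=1$.

At step $k\ge1$, first use Kronecker's theorem to choose an integer $n_k\ge2^{k+1}L_{k-1}$ such that

$$c_0|n_k\theta_0|_K+\sum_{1\le l<k}q_l|n_k\theta_l|_K\le2^{-k}. \tag{A.1}$$

Next choose $\theta_k$, rationally independent of $2\pi,\theta_0,\dots,\theta_{k-1}$, such that

$$u_*-2^{-k}\le n_kq_k\theta_k\le u_*. \tag{A.2}$$

Finally choose an integer $L_k\ge\max(n_k,2/\theta_k)$ so large that the following two conditions hold.

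1. For every $(\beta_0,\dots,\beta_k)\in K^{k+1}$, some integer $t\in[1,L_k]$ satisfies
$$c_0|t\theta_0-\beta_0|_K+\sum_{l=1}^kq_l|t\theta_l-\beta_l|_K\le2^{-k}.$$

2. $L_k^{-2}\sum_{s,t=1}^{L_k}\rho_k(s-t)^2\le2/Q_k$.

The first condition holds for large $L_k$ by Kronecker's theorem and compactness. For the second, note that $\rho_k$ is the average of $Q_k$ exponentials whose frequencies are distinct modulo $2\pi$. The left-hand side therefore tends to $1/Q_k$ as $L_k\to\infty$.

We now verify (a)–(e). Property (a) holds by construction. Property (e) follows from condition 2, because $|\rho|\le|\rho_k|$.

By (A.2), $q_l\theta_l\le2/n_l\le2^{-l}/L_{l-1}$. This gives the first part of (b). The second part follows from the first and from $L_k\theta_k\ge2$.

Condition 1 and (b) give positive integers $t_k$ with $N_q(t_k\theta-\beta)\to0$. They tend to infinity, since $t\theta$ has infinite support for every integer $t\ge1$. This proves (c).

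For (d), split the coordinates into $l<k$, $l=k$ and $l>k$. Their contributions to $N_c(n_k\theta)$ are at most $2^{-k}$, $2c_k/q_k$ and $2^{-k}$, respectively. Hence $N_c(n_k\theta)\to0$. Split the product $\rho(n_k+t)$ in the same way. By (A.1), the factors with $l<k$ have a product within $2^{-k}$ of $\rho_{k-1}(t)$, which tends to $\rho(t)$. By (b), the product of the factors with $l>k$ tends to $1$. The remaining factor is

$$\frac{\sin((q_k+1/2)z_k)}{(2q_k+1)\sin(z_k/2)},\qquad z_k=(n_k+t)\theta_k.$$

By (A.2), it tends to $\sin u_*/u_*=1/2$. $\square$

## APPENDIX B

**Two standard facts.** Let $W$ be an isonormal process on a real Hilbert space, and let $0\le c\le1$. The Mehler operator $J_c$ multiplies the Wiener chaos of order $n$ by $c^n$. It satisfies

$$E\big[J_ce^{iW(h)}\cdot e^{-iW(h')}\big]=\exp\{-(\|h\|^2+\|h'\|^2)/2+c\langle h,h'\rangle\} \tag{B.1}$$

[Janson (1997), Chapter 4]. The exponentials span a dense subspace. Hence, if orthogonal operators converge weakly to $cI$, the operators that they induce on the Gaussian $L^2$ space converge weakly to $J_c$.

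If $\Gamma$ is the Gram matrix of vectors $z_1,\dots,z_n$ in a real Hilbert space, the Eckart–Young theorem states that

$$e_r(\Gamma)=\min_{\dim\mathcal E\le r}\sum_{i=1}^n\operatorname{dist}(z_i,\mathcal E)^2. \tag{B.2}$$
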